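\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Asymptotic directions and local isometric immersions of pseudo-spherical surfaces described by evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each generic solution $u(x,t)$ of an equation describing pseudo-spherical surfaces carries a metric of curvature $-1$, which can be realized locally in ${\bf E}^3$. Kahouadji, Kamran and Tenenblat proved that, for an evolution equation describing $\eta$-pseudo-spherical surfaces, if the coefficients of the second fundamental form depend on a finite jet of $u$, then they are functions of $x$ and $t$ alone. We give a short and self-contained proof of their theorem. The angle of an asymptotic direction satisfies a single transport equation, and two differentiations of that equation give the result. The argument has no division into cases, applies to every order $k\geq 2$, and does not require the parameter $\eta$.
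\end{abstract}

\section{Introduction and Statement of Results}\label{sec:1}

In the terminology of Chern and Tenenblat \cite{CT}, a differential equation for $u(x,t)$ describes pseudo-spherical surfaces when it is equivalent to the structure equations
\begin{equation}\label{struct}
d\omega^1=\omega^3\wedge\omega^2,\qquad d\omega^2=\omega^1\wedge\omega^3,\qquad d\omega^3=\omega^1\wedge\omega^2
\end{equation}
for some $1$-forms $\omega^i=f_{i1}\,dx+f_{i2}\,dt$, $1\le i\le 3$, whose coefficients depend on a finite jet of $u$ and for which $\omega^1\wedge\omega^2\neq0$. The metric $(\omega^1)^2+(\omega^2)^2$ attached to a solution then has curvature $-1$. When $f_{21}$ is a non-zero parameter $\eta$, one speaks of $\eta$-pseudo-spherical surfaces.

The second fundamental form of a local isometric immersion of this metric in ${\bf E}^3$ has coefficients $a,b,c$. They determine the $1$-forms
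\[
\omega^3_1=a\,\omega^1+b\,\omega^2,\qquad \omega^3_2=b\,\omega^1+c\,\omega^2,
\]
and they satisfy the Codazzi and Gauss equations
\begin{equation}\label{GC}
d\omega^3_1=\omega^3\wedge\omega^3_2,\qquad d\omega^3_2=\omega^3_1\wedge\omega^3,\qquad ac-b^2=-1.
\end{equation}
The classical example is the sine-Gordon equation $u_{xt}=\sin u$. With
\[
\omega^1=\cos\tfrac u2\,(dx+dt),\qquad \omega^2=\sin\tfrac u2\,(dx-dt),\qquad \omega^3=\tfrac12(u_x\,dx-u_t\,dt),
\]
the system (\ref{GC}) is solved by $a=\tan\frac u2$, $b=0$, $c=-\cot\frac u2$, so the immersion can be read off from $u$.

Kahouadji, Kamran and Tenenblat asked whether other equations behave in this way. For evolution equations describing $\eta$-pseudo-spherical surfaces, they showed that coefficients $a,b,c$ of finite order must be \emph{universal}, that is, independent of $u$ and its derivatives. The case of order $k=2$ is in \cite{KKT1}, and the case $k\geq3$ is the main theorem of \cite{KKT2}. That theorem is the starting point of \cite{KKT3}, where the equations admitting such coefficients are determined. Other classes of equations are treated in \cite{CK,CO,GS}, and a recent account of the problem is given in \cite[Section 2.3]{DR}. Our purpose is to give a simpler proof of the theorem of \cite{KKT2}.

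Write $z_j=\partial^ju/\partial x^j$ and consider an evolution equation
\begin{equation}\label{evol}
z_{0,t}=F(x,t,z_0,\dots,z_k),\qquad F_{z_k}\neq0 .
\end{equation}
All functions below are smooth functions of $x$, $t$ and finitely many $z_j$, regarded as independent variables on an open set. The total derivatives on (\ref{evol}) are
\[
D_x=\partial_x+\sum_{j\geq0}z_{j+1}\partial_{z_j},\qquad D_t=\partial_t+\sum_{j\geq0}(D_x^jF)\,\partial_{z_j}.
\]
As in \cite{KKT2}, the equations (\ref{GC}) are identities in these variables, the exterior derivative being computed from $dh=D_xh\,dx+D_th\,dt$.

For an arbitrary function $u$, the structure equations (\ref{struct}) take the form
\begin{equation}\label{coord}
f_{i1,t}+\sum_{j\geq 0}f_{i1,z_j}\,z_{j,t}-D_xf_{i2}=R_i,\qquad 1\le i\le3,
\end{equation}
where each $R_i$ is a quadratic polynomial in the six coefficients of the $\omega$'s. That (\ref{evol}) describes pseudo-spherical surfaces is meant in the sense of \cite{CT}: the equations (\ref{coord}) become identities when $z_{0,t}$ is replaced by $F$, with the $z_{j,t}$, $j\geq1$, left free. (See \cite[Definition 4]{R} for a formulation by exterior ideals.) This is also the setting of \cite{KKT2}, whose proof starts from the conditions on the $f_{ij}$ obtained in this way in \cite{CT}.

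\begin{theorem}\label{main}
Let (\ref{evol}) be an evolution equation of order $k\geq2$ describing pseudo-spherical surfaces. Suppose that the coefficients $a,b,c$ of the second fundamental form of a local isometric immersion are functions of $x,t,z_0,\dots,z_l$ for some finite $l$. Then they are universal: they depend only on $x$ and $t$.
\end{theorem}

The results of \cite{KKT1,KKT2} recalled above correspond to $f_{21}=\eta$ and $F$ independent of $x,t$. We need neither assumption. As in those papers, first-order equations are not considered.

From \cite{KKT1,KKT2} we take the idea of differentiating the Codazzi equations with respect to the highest variable $z_{l+k}$. Applied to $a,b,c$, this leaves open the possibility that $\partial_x$ is an asymptotic direction. Most of the proof in \cite{KKT2} is spent on excluding it, through the cases $l\geq k$, $l=k-1$, $l\le k-2$ and further subcases. We take as unknown the angle of an asymptotic direction instead, and this possibility is then excluded in one line.

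The equation satisfied by the angle is classical. It says that the asymptotic lines form a Chebyshev net \cite[Section 5-11]{dC}, or equivalently that the unit tangents of each family are parallel along the other family. It is also a form of Rozhdestvenski\u\i's system for the Riemann invariants of the Gauss--Codazzi equations; see \cite{HH} and \cite[Section 2.1]{CHHW}. Our contribution is its use in the present problem.

Section \ref{sec:2} contains the proof of Theorem \ref{main}, which relies on no outside result. The example in Section \ref{sec:3}, which is not needed for the proof, shows that universal coefficients occur in every order and that the convention of \cite{CT} cannot be dropped.

\section{Proof of the main result}\label{sec:2}

We say that a function $h$ has order $\le l$ if $h_{z_j}=0$ for all $j>l$. Thus universal means of order $\le-1$. If $h$ has order $\le l$, with $l\geq0$, then $D_xh$ has order $\le l+1$, and
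\begin{equation}\label{top}
(D_xh)_{z_{l+1}}=h_{z_l},\qquad (D_th)_{z_{l+k}}=h_{z_l}F_{z_k}.
\end{equation}
The first lemma is part of a lemma of \cite{CT}, and we include its proof.

\begin{lemma}\label{orders}
The functions $f_{i1}$ have order $\le0$, and the functions $f_{i2}$ have order $\le k-1$.
\end{lemma}

\begin{proof}
For $j\geq1$, the coefficient $f_{i1,z_j}$ of the free variable $z_{j,t}$ in (\ref{coord}) must vanish. What remains is
\[
D_xf_{i2}=f_{i1,t}+f_{i1,z_0}F-R_i .
\]
If the three functions $f_{i2}$ have order $\le m$, with $m\geq k$, then so does the right-hand side. Differentiating with respect to $z_{m+1}$ gives $f_{i2,z_m}=0$, so $m$ can be lowered until it reaches $k-1$.
\end{proof}

The theorem is local, so we work near a fixed point. Since $ac-b^2<0$, the equation
\[
a\cos^2\theta+2b\cos\theta\sin\theta+c\sin^2\theta=0
\]
has two simple roots $\theta_1,\theta_2$ modulo $\pi$, the \emph{asymptotic angles}. They are locally smooth functions of $a,b,c$. Conversely, they determine the quadratic form up to a factor, which the Gauss equation fixes up to a locally constant sign:
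\begin{equation}\label{abc}
(a,b,c)=\frac{\pm1}{\sin(\theta_1-\theta_2)}\,\bigl(2\sin\theta_1\sin\theta_2,\ -\sin(\theta_1+\theta_2),\ 2\cos\theta_1\cos\theta_2\bigr).
\end{equation}

\begin{lemma}\label{transport}
Let $\theta$ be an asymptotic angle, and set
\[
\bar\omega^1=\cos\theta\,\omega^1+\sin\theta\,\omega^2,\qquad
\bar\omega^2=-\sin\theta\,\omega^1+\cos\theta\,\omega^2,\qquad
\bar\omega^3=\omega^3+d\theta .
\]
Then, for a constant $\varepsilon=\pm1$,
\begin{equation}\label{wedge}
\bar\omega^3\wedge\bigl(2\varepsilon\,\bar\omega^1+(a+c)\,\bar\omega^2\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Rotate the pair $(\omega^3_1,\omega^3_2)$ in the same way as $(\omega^1,\omega^2)$, obtaining $(\bar\omega^3_1,\bar\omega^3_2)$. By (\ref{struct}), (\ref{GC}) and the Leibniz rule,
\[
d\bar\omega^2=\bar\omega^1\wedge\bar\omega^3,\qquad d\bar\omega^3_1=\bar\omega^3\wedge\bar\omega^3_2 .
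\]
In the rotated coframe, the symmetric matrix of the second fundamental form still has determinant $-1$ and trace $a+c$, and its first diagonal entry is $0$. Hence
\[
\bar\omega^3_1=\varepsilon\,\bar\omega^2,\qquad \bar\omega^3_2=\varepsilon\,\bar\omega^1+(a+c)\,\bar\omega^2,\qquad \varepsilon=\pm1 .
\]
The equality $d\bar\omega^3_1=\varepsilon\,d\bar\omega^2$ is now (\ref{wedge}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $a,b,c$ have order $\le l$, with $l\geq0$. Let $\theta$ be either asymptotic angle; it too has order $\le l$. Write the second factor in (\ref{wedge}) as $P\,dx+Q\,dt$. The functions $P$ and $Q$ have no common zero, because $\bar\omega^1$ and $\bar\omega^2$ are linearly independent. Equation (\ref{wedge}) reads
\begin{equation}\label{key}
P\,(D_t\theta+f_{32})=Q\,(D_x\theta+f_{31}).
\end{equation}
By Lemma \ref{orders}, the functions $P$, $Q$, $f_{31}$, $f_{32}$ and $D_x\theta$ have order $\le\max(l+1,k-1)$. This is less than $l+k$, since $k\geq2$ and $l\geq 0$. Differentiating (\ref{key}) with respect to $z_{l+k}$ and using (\ref{top}), we therefore get
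\[
P\,\theta_{z_l}F_{z_k}=0 .
\]
On the open set where $\theta_{z_l}\neq0$ we thus have $P=0$, hence $Q\neq0$, and (\ref{key}) reduces to
\[
D_x\theta+f_{31}=0 .
\]
Since $f_{31}$ has order $\le0$, differentiating with respect to $z_{l+1}$ gives $\theta_{z_l}=0$. So this open set is empty.

Both asymptotic angles therefore have order $\le l-1$, and by (\ref{abc}) so do $a,b,c$. Repeating the argument down to $l=0$ shows that $a,b,c$ are universal.
\end{proof}

\section{An Example}\label{sec:3}

Let $k\geq2$ and $F=z_k+z_{k-1}$. On the set where $x>0$ and $z_{k-1}\neq0$, take
\[
\omega^1=\omega^3=z_0\,dx+z_{k-1}\,dt,\qquad \omega^2=dx .
\]
The second equation in (\ref{struct}) holds identically, and each of the other two is $z_{0,t}=F$. The universal coefficients
\[
a=\sqrt{e^{2x}-1},\qquad b=0,\qquad c=-1/a
\]
satisfy the Gauss equation. The first Codazzi equation reduces to $a_x=a-c$, which holds, and both sides of the second vanish. This is a member of the family found in \cite[Proposition 1]{KKT3}.

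The same example shows why the structure equations must follow from (\ref{evol}) without differentiating it. For a parameter $0<\eta<1$, put
\[
\varphi(z_0)=\arccos\frac{\eta}{\sqrt{1+z_0^2}}-\arctan z_0,
\qquad\text{so that}\qquad \cos\varphi-z_0\sin\varphi=\eta .
\]
This relation forces $\sin\varphi\neq0$, so $\varphi$ is constant on no interval. Define
\[
\tilde\omega^1=\cos\varphi\,\omega^1+\sin\varphi\,\omega^2,\quad
\tilde\omega^2=-\sin\varphi\,\omega^1+\cos\varphi\,\omega^2,\quad
\tilde\omega^3=\omega^3+\varphi'(z_0)\,(z_1\,dx+F\,dt).
\]
Then $\tilde f_{21}=\eta$ and $\tilde f_{11}=\sqrt{1+z_0^2-\eta^2}$. On a solution, these forms arise from the previous ones by a rotation of the frame, so they satisfy (\ref{struct}). Conversely, their first structure equation is $\tilde f_{11,z_0}(z_{0,t}-F)=0$, which gives back the evolution equation wherever $z_0\neq0$.

In the new frame, however, the immersion above has $\tilde b=(c-a)\sin\varphi\cos\varphi$, which depends on $u$. There is no conflict with Theorem \ref{main}. Since $\tilde f_{31}=z_0+\varphi'(z_0)z_1$, the third structure equation involves $z_{1,t}$, and it holds only by virtue of the $x$-derivative of (\ref{evol}). The convention of \cite{CT} is therefore needed for the theorem, even when $f_{21}=\eta$.

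\end{document}
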